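\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Tag}{\operatorname{Tag}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Large Sets of H-designs of Every Strength\\ on Quasi-Polynomially Many Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An H-design H$(n,g,k,t)$ is a Steiner system with holes. It has $n$ groups of size $g$, and any $t$
points from distinct groups lie in exactly one block of size $k$. A large set LH$(n,g,k,t)$ partitions
all the possible blocks into such designs. Etzion and Zhou asked for constructions of these large sets
for a wide range of parameters. We give an explicit construction for every strength, every block size,
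and every number of groups. For $k=t+1$ the group size is $2^{O(\log^4 n)}$. In particular, for each $t$
and each $n$ polynomial in $t$, the number of points is quasi-polynomial in $t$, whereas the earlier
general methods for designs of index one use exponentially many points. For arbitrary $k$ the logarithm
of the group size is polynomial in $k$ and $\log n$, in place of a dependence on $\binom{k}{t}$. In this
generality the group size must be exponential in $k$. The constructions combine polynomial interpolation
over finite rings with a recursive splitting of the set of groups.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider $ng$ points divided into $n$ \emph{groups} of size $g$, and call a set of points
\emph{transverse} if no two of its points are in one group. An \emph{H-design} H$(n,g,k,t)$ is a family
of transverse $k$-sets, called \emph{blocks}, which covers every transverse $t$-set exactly once. The
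number $t$ is its \emph{strength}. A \emph{large set} LH$(n,g,k,t)$ is a partition of all the transverse
$k$-sets into such designs. When $g=1$ these are the Steiner systems S$(t,k,n)$ and their large sets.
When $n=k$ they are the orthogonal arrays of index one and their large sets. Large sets of H-designs
are used to build threshold schemes~\cite{Etz96} and nonuniform group divisible designs~\cite{ETZ25}.

The existence of LH$(n,g,3,2)$ was settled by Lei~\cite{Lei97}. Etzion~\cite{Etz96} constructed
LH$(2^r,g,4,3)$ for all $g\ge2$. Etzion and Zhou~\cite{EtZh20}, mainly by means of large sets with
multiplicity, obtained LH$(n,g,4,3)$ for $n\in\{5,6,7,14\}$ and for $n=5\cdot2^m$, as well as
LH$(11,g,5,4)$ and LH$(12,g,6,5)$, each for suitable $g$. They posed the problem of constructing large
sets for more parameters. For unbounded strength and two more groups than the strength,
Potapov~\cite{Pot11} constructed H$(2^{r+1},2^r,2^{r+1}-1,2^{r+1}-2)$.

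Two general methods give designs of index one and arbitrary strength. The first is the block spreading of
Wilson~\cite{Wil74}, which was extended to higher strength by Blanchard~\cite{Bla95a,Bla95b} and by
Moh\'acsy and Ray-Chaudhuri~\cite{MoRa03}. It replaces each point by a vector space and imposes a linear
condition for each $t$-subset of a block. Since these conditions are kept independent, the group size is
at least exponential in $\binom kt$. The second is absorption, by which Keevash~\cite{Kee14,Kee18}
proved that designs and large sets exist for all sufficiently large admissible orders. Recently, Cui,
Feng, Liu, Xu, Yu, and Zhao~\cite{Cui26} gave a deterministic construction of Steiner systems
S$(t,t+1,v)$, including one with $v<3^{9t+15}$.

There is a natural reason for the exponential sizes. An H-design is a perfect matching in a hypergraph
whose edges have size $\binom kt$ and whose degree is $\binom{n-t}{k-t}g^{k-t}$. A random regular
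hypergraph with edges of size $s$ typically has no perfect matching unless its degree is at least about
$e^{s-1}$~\cite{CFMR96}. For $k=t+1$ the random model therefore suggests that about $e^t$ points are
needed.

The purpose of this paper is to construct large sets far below this threshold, with no restriction on
the number of groups. Our main result, Theorem~\ref{thm:main}, gives for all $n>t$ an explicit
$$
\text{LH}(n,g,t+1,t)\quad\text{with}\quad \log g=O(\log^4 n).
$$
Theorem~\ref{thm:general} gives for all $t<k\le n$ an explicit
$$
\text{LH}(n,g,k,t)\quad\text{with}\quad \log g=O\bigl(k^2(k-t)^3\log^3 n\bigr).
$$
As far as we know, both bounds are new even for a single H-design. For example, we know of no earlier
H$(2t,g,t+1,t)$ with $g=2^{o(t)}$. The gain is for large strength. We do not reach $g=1$, and for
quadruples our groups are larger than those in~\cite{Etz96,EtZh20} for the values of $n$ treated there.

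We use three known ideas. Reducing the index by enlarging the groups is the idea of block spreading.
Reading a block as the list of values of a polynomial goes back to the orthogonal arrays of
Bush~\cite{Bus52}. Cutting a subset of an ordered set at a position which depends on the subset is a
standard device for large sets of $t$-designs; see Ajoodani-Namini~\cite{Ajo96}. The new ingredients are
a form of spreading in which the $\binom kt$ conditions on a block are highly dependent, and hence cheap,
and a way to chain such steps so that they carry out a search.

Section~\ref{sec:prelim} sets up the notation and gives two lower bounds on the group size. The spreading
step is proved in Section~\ref{sec:tag}. Block size $t+1$ is treated in Section~\ref{sec:main}, and
arbitrary block size in Section~\ref{sec:general}. Section~\ref{sec:conclusion} lists some open problems.

\section{Preliminaries}
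\label{sec:prelim}

Section~\ref{sec:colorings} translates large sets into colorings. Section~\ref{sec:rings} describes the
rings from which the groups are built, and Section~\ref{sec:pivots} describes how the set of groups is
split. Logarithms are to the base 2, and $[m]=\{0,1,\ldots,m-1\}$. We always write
$$
d\triangleq k-t,\qquad \ell\triangleq\lceil\log n\rceil .
$$

\subsection{H-designs and Colorings}
\label{sec:colorings}

Index the groups by a set $Y$ and identify each group with an alphabet $Q$. A transverse $k$-set is then
a pair $(B,x)$, where $B$ is a $k$-subset of $Y$ and $x\in Q^B$. We call it a \emph{word} of
\emph{weight} $k$ with \emph{support} $B$. It \emph{extends} the word $(T,x|_T)$ for each $T\subseteq B$.
A coloring of the words of weight $k$ is \emph{$t$-proper} if distinct extensions of a word of weight $t$
always have distinct colors. We allow $t=0$ in this definition.

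\begin{lemma}
\label{lem:color}
Let $|Y|=n$ and $|Q|=g$. An LH$(n,g,k,t)$ exists if and only if the words of weight $k$ have a $t$-proper
coloring with $\binom{n-t}{d}g^d$ colors.
\end{lemma}
\begin{proof}
A word of weight $t$ has exactly $\binom{n-t}{d}g^d$ extensions. In a $t$-proper coloring with this many
colors, each color occurs once among them, so each color class is an H-design. Conversely, the designs of
a large set are the classes of such a coloring.
\end{proof}

The next lemma is not used in the constructions. It shows how small a group size one can hope for.

\begin{lemma}
\label{lem:lower}
$~$
\begin{enumerate}
\item[(1)] If $n\ge t+2$ and an LH$(n,g,t+1,t)$ exists, then $g\ge (t+2)/(n-t)$.
\item[(2)] If an H$(3t,g,2t,t)$ exists, then every prime $p$ with $t<p\le2t$ divides $g$. Hence
$g\ge e^{(1-o(1))t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A word of weight $t+2$ extends $t+2$ words of weight $t+1$. Any two of them extend a common word of
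weight $t$, so they have distinct colors. There are $(n-t)g$ colors.

(2) Put $j=p-t$ and fix a word of weight $t-j$. It has $\binom{2t+j}{j}g^j$ extensions of weight $t$, and
each block through it covers $\binom pj$ of them. Thus $p$ divides $\binom{2t+j}{j}g^j$. The integers
$2t+1,\ldots,2t+j$ lie strictly between $p$ and $2p$, so $p$ divides $g$. The estimate follows from the
prime number theorem.
\end{proof}

\subsection{Rings and Interpolation}
\label{sec:rings}

Let $\lambda\ge2$. By the Chinese remainder theorem there is a monic polynomial $f\in\Z_\lambda[z]$ of
degree $d\ell+1$ which is irreducible modulo every prime divisor of $\lambda$. Fix one and put
$$
R_\lambda\triangleq\Z_\lambda[z]/(f),\qquad |R_\lambda|=\lambda^{d\ell+1}.
$$
Every element of $R_\lambda$ is represented by a unique polynomial of degree at most $d\ell$. Let
$\tau:R_\lambda\to\Z_\lambda$ be the $\Z_\lambda$-linear map which takes the constant term of this
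polynomial.

Fix a subset $Z\subseteq[n]$. To each $y\in[n]$, with binary digits $y_1,\ldots,y_\ell$, assign the
\emph{evaluation point}
\begin{equation}
\label{eq:points}
u_y\triangleq \chi_Z(y)+y_1z+y_2z^2+\cdots+y_\ell z^\ell\in R_\lambda ,
\end{equation}
where $\chi_Z$ is the indicator function of $Z$. For $T\subseteq[n]$ let $h_j(T)$ be the sum of all the
monomials of degree $j$ in the elements $u_y$, $y\in T$, with $h_0(T)=1$. For an integer $s$ put $H_0(s)=1$
and $H_j(s)=s(s+1)\cdots(s+j-1)/j!$ for $j\geq 1$.

\begin{lemma}
\label{lem:ring}
$~$
\begin{enumerate}
\item[(1)] For every $B\subseteq[n]$ and $x\in R_\lambda^B$ there is a unique polynomial
$P\in R_\lambda[X]$ of degree less than $|B|$ such that $P(u_y)=x_y$ for all $y\in B$.
\item[(2)] If $|T|=t\ge1$ and $P=\sum_{i<t+d}P_iX^i\in R_\lambda[X]$, then
$$
\sum_{y\in T}\frac{P(u_y)}{\prod_{y'\in T\setminus\{y\}}(u_y-u_{y'})}=\sum_{j=0}^dP_{t-1+j}\,h_j(T).
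$$
\item[(3)] For $0\le j\le d$ we have $\tau(h_j(T))=H_j(|T\cap Z|)$ in $\Z_\lambda$.
\item[(4)] For every integer $m$ and every function $L:\{0,\ldots,d\}\to\Z_\lambda$ there are unique
$v_0,\ldots,v_d\in\Z_\lambda$ such that $\sum_{j=0}^d v_jH_j(m-i)=L(i)$ for $0\le i\le d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A maximal ideal of $R_\lambda$ contains a prime divisor $p$ of $\lambda$. Since
$R_\lambda/pR_\lambda$ is a field, this ideal is $pR_\lambda$. For $y\ne y'$ some coefficient of
$u_y-u_{y'}$ is $\pm1$. Thus $u_y-u_{y'}$ lies in no maximal ideal, and it is a unit. Hence the Vandermonde
matrix of the points $u_y$, $y\in B$, is invertible.

(2) The divided difference of $X^i$ at $t$ points is $0$ for $i<t-1$, and it is the complete symmetric
polynomial of degree $i-t+1$ in these points otherwise. This classical identity has integer coefficients,
so it holds whenever the differences of the points are units. The claim follows by linearity.

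(3) A product of at most $d$ evaluation points has degree at most $d\ell$ in $z$, so no reduction modulo
$f$ takes place. Its constant term is $1$ if all its factors come from $Z$, and $0$ otherwise. There are
$H_j(s)$ monomials of degree $j$ in $s$ variables.

(4) We have $H_j(s)-H_j(s-1)=H_{j-1}(s)$ for $j\ge1$. Taking successive differences of rows therefore turns
the integer matrix $(H_j(m-i))_{0\le i,j\le d}$ into a triangular matrix with ones on the diagonal. So its
determinant is $\pm1$.
\end{proof}

\subsection{Gaps and Pivots}
\label{sec:pivots}

Let $J$ be an interval of integers and let $B$ be a set of integers. The elements of $J\setminus B$ are the
\emph{gaps} of $B$ in $J$, and we number them from the left. Suppose that there are $N_1+N_2-1$ gaps, where
$N_1,N_2\ge1$ are given. The $N_1$-th gap is called the \emph{pivot}. Deleting it splits $J$ into a
\emph{left part} with $N_1-1$ gaps and a \emph{right part} with $N_2-1$ gaps. The position of the pivot
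depends on $B$, but these two numbers do not. This is what keeps small the number of moduli $\lambda$ that
we need.

Let $\cS(N)$ be the smallest set which contains $N$, and which contains $\lfloor M/2\rfloor$ and
$\lceil M/2\rceil$ whenever it contains an integer $M\ge2$.

\begin{lemma}
\label{lem:halving}
At most $2\lceil\log N\rceil$ elements of $\cS(N)$ are larger than $1$.
\end{lemma}
\begin{proof}
By induction, a number obtained from $N$ in $i$ steps is $\lfloor N/2^i\rfloor$ or $\lceil N/2^i\rceil$.
Both are at most $1$ when $i\ge\lceil\log N\rceil$.
\end{proof}

\section{The Main Ingredient}
\label{sec:tag}

To show that a coloring is $t$-proper, we must recover a word from its color and from $t$ of its entries.
The lemma below passes one element of $\Z_\lambda$ from the word to anyone who holds this information. The
element may depend, in an arbitrary way, on how many of the missing positions lie in an agreed set $Z$.

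\begin{lemma}
\label{lem:tag}
Let $1\le t<k\le n$ and $\lambda\ge2$. To every set $Z\subseteq[n]$, function
$L:\{0,\ldots,d\}\to\Z_\lambda$, and word $(B,x)$ of weight $k$ over $R_\lambda$ with $B\subseteq[n]$, one
can assign a pair
$$
\Tag(Z,L;B,x)=(\gamma,a)\in R_\lambda^d\times\Z_\lambda
$$
with the following properties. Suppose that $(B,x)$ and $(B',x')$ extend the same word of weight $t$, whose
support is $T$, and that
$$
\Tag(Z,L;B,x)=(\gamma,a),\qquad \Tag(Z,L';B',x')=(\gamma,a')
$$
with the same $Z$ and the same $\gamma$. Then
\begin{enumerate}
\item[(1)] $a-L(|(B\setminus T)\cap Z|)=a'-L'(|(B'\setminus T)\cap Z|)$;
\item[(2)] if $B=B'$ and $L=L'$, then $x=x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the evaluation points (\ref{eq:points}) for the set $Z$. Let $P=\sum_{i<k}P_iX^i$ satisfy $P(u_y)=x_y$
for $y\in B$. Let $v_0,\ldots,v_d$ be given by Lemma~\ref{lem:ring}(4) for $L$ and $m=|B\cap Z|$. Define
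$$
\gamma_j\triangleq P_{t-1+j}+v_j\quad(1\le j\le d),\qquad a\triangleq\tau(P_{t-1})+v_0 .
$$

Put
$$
\Lambda\triangleq\sum_{y\in T}\frac{x_y}{\prod_{y'\in T\setminus\{y\}}(u_y-u_{y'})}
-\sum_{j=1}^d\gamma_jh_j(T).
$$
This element depends only on $Z$, on $\gamma$, and on the word $(T,x|_T)$. By Lemma~\ref{lem:ring}(2),
$\Lambda=P_{t-1}-\sum_{j=1}^dv_jh_j(T)$. Apply $\tau$ and use Lemma~\ref{lem:ring}(3). Since
$|T\cap Z|=m-|(B\setminus T)\cap Z|$, we get
\begin{equation}
\label{eq:read}
\tau(\Lambda)=a-\sum_{j=0}^dv_jH_j(|T\cap Z|)=a-L(|(B\setminus T)\cap Z|).
\end{equation}
The same computation for $(B',x')$ starts from the same $\Lambda$, and (1) follows.

If $B=B'$ and $L=L'$, then both words have the same $v_0,\ldots,v_d$. Their polynomials $P$ and $P'$
therefore have the same coefficients of $X^t,\ldots,X^{k-1}$. So $P-P'$ has degree less than $t$, and it
vanishes at $u_y$ for all $y\in T$. By Lemma~\ref{lem:ring}(1), $P=P'$. This proves (2).
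\end{proof}

We call $\gamma$ the \emph{key} and $a$ the \emph{value}. Adding a factor $R_\lambda$ to the alphabet
multiplies the number of colors allowed by Lemma~\ref{lem:color} by $|R_\lambda|^d$. This is exactly the
number of keys, so the key can always be made part of the color. A value will usually not be part of the
color. It will be passed on through the function $L$ of another application of the lemma.

\section{LH$(n,g,t+1,t)$, for all $n>t$}
\label{sec:main}

This section contains the proof of the main result.

\begin{theorem}
\label{thm:main}
Let $1\le t<n$, and put $\nu=\lceil\log(n-t)\rceil$ and $b=\lceil\log(t+2)\rceil$. There is an integer $g$
with
$$
\log g\le2\nu^2b(\ell+1)=O(\log^4n)
$$
such that an LH$(n,gu,t+1,t)$ exists for every $u\ge1$. If $n-t$ is a power of $2$, then one can take
$g=2^{\nu b(\ell+1)}$.
\end{theorem}

The recursion needs all the smaller block sizes as well. Fix $n$ and $t$, and put $K=t+1$, so that
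$K<2^b$. Call a pair $(N,g)$ \emph{good} if, for every $1\le k\le K$, the words of weight $k$ on $N+k-1$
groups of size $g$ have a $(k-1)$-proper coloring with $Ng$ colors.

\begin{lemma}
\label{lem:inflate}
The pair $(1,1)$ is good. If $(N,g)$ is good, then so is $(N,gu)$ for every $u\ge1$.
\end{lemma}
\begin{proof}
For $(1,1)$ there is only one word. The second claim is a case of~\cite[Theorem~3]{EtZh20}: give each symbol
an additional coordinate in $\Z_u$, and append the sum of these coordinates to the color.
\end{proof}

\begin{lemma}
\label{lem:sum}
Let $(N_1,g)$ and $(N_2,g)$ be good, and suppose that $N=N_1+N_2\le n-t$. Put
$\lambda=N/\gcd(N_1,N_2)$. Then $(N,g\lambda^{b(\ell+1)})$ is good.
\end{lemma}

The construction behind Lemma~\ref{lem:sum} will be called the Sum Construction. We explain it informally
in Section~\ref{sec:idea} and give the details in Section~\ref{sec:details}.

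\subsection{The Sum Construction - Introduction}
\label{sec:idea}

Cut a word of weight $k$ at its pivot. Its two parts have colors from the two given colorings. Now suppose
that one entry is erased. If we knew on which side of the pivot it was, we would know the pivot. The color
of the other part, together with a checksum, would then nearly give the color of the damaged part. What is
missing is the side and a fragment of that color. These amount to one element of $\Z_\lambda$.

Lemma~\ref{lem:tag} can pass this element, provided that the set $Z$ is known. The natural choice for $Z$ is
the left part, but there are two candidates for the pivot, and we do not know which is correct. One could
use all $k+1$ possible left parts, at a cost exponential in $k$. We use only the $b$ initial intervals which
are met in a binary search for the pivot. The searches for the two candidates use the same intervals up to,
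and including, the step which separates them. Each earlier step passes the value of the next step, and the
separating step passes the missing element.

\subsection{The Sum Construction - Definitions and Proofs}
\label{sec:details}

For $k=1$ the number of colors equals the number of words, and there is nothing to prove. Fix $2\le k\le K$
and let $Y=[N+k-1]\subseteq[n]$. Lemma~\ref{lem:tag} will be used for the weights $k$ and $k-1$, so that
$d=1$ and $|R_\lambda|=\lambda^{\ell+1}$. Put $\delta=\gcd(N_1,N_2)$. The construction takes the following
input.
\begin{itemize}
\item A partition $\Z_\lambda=I_1\cup I_2$, where $|I_1|=N_1/\delta$ and $|I_2|=N_2/\delta$.
\item For $i=1,2$, the colorings which show that $(N_i,g)$ is good. We take them over a common alphabet
$Q$, with the set of colors $I_i\times\Z_{\delta g}$. The word of weight $0$ is given an arbitrary fixed
color from this set.
\end{itemize}

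A $k$-subset $B$ of $Y$ has $N_1+N_2-1$ gaps, and hence a pivot. Let $s(B)\in\{0,\ldots,k\}$ be the number
of elements of $B$ in the left part. The pivot is then $N_1-1+s(B)$. The left part has $N_1+s(B)-1$
elements, and the right part has $N_2+(k-s(B))-1$ elements.

For an integer $s\in[2^b]$ with binary digits $s_1\cdots s_b$, the most significant one first, and for
$1\le i\le b$, let $\theta_i(s)$ be the integer with the $b$ digits $s_1\cdots s_{i-1}10\cdots0$. Put
$$
Z_i(s)\triangleq\{y\in Y~:~y<N_1-1+\theta_i(s)\}.
$$

\noindent
{\bf The coloring:}

The new alphabet is $Q\times R_\lambda^b$. Write a word of weight $k$ as $w=(B,x^0,x^1,\ldots,x^b)$, where
$x^0\in Q^B$ and $x^i\in R_\lambda^B$ for $i\ge1$. Let $s=s(B)$. Restrict $(B,x^0)$ to the left part and to
the right part, and number the groups of each part in increasing order. The given colorings assign to these
two words the colors
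$$
(r_1,c_1)\in I_1\times\Z_{\delta g},\qquad (r_2,c_2)\in I_2\times\Z_{\delta g}.
$$
Put $a_{b+1}=0$. For $i=b,b-1,\ldots,1$, in this order, define $L_i:\{0,1\}\to\Z_\lambda$ by
$$
L_i(\eps)\triangleq
\begin{cases}
a_{i+1}&\text{if }|Z_i(s)\setminus B|+\eps\ne N_1,\\
r_1&\text{if }|Z_i(s)\setminus B|+\eps=N_1\text{ and }s_i=1,\\
r_2&\text{if }|Z_i(s)\setminus B|+\eps=N_1\text{ and }s_i=0,
\end{cases}
$$
and put $(\gamma_i,a_i)\triangleq\Tag(Z_i(s),L_i;B,x^i)$. The color of $w$ is
\begin{equation}
\label{eq:color}
(c_1+c_2,\;a_1,\;\gamma_1,\ldots,\gamma_b)\in\Z_{\delta g}\times\Z_\lambda\times R_\lambda^b .
\end{equation}

Let $T$ be a $(k-1)$-subset of $Y$. It has $N$ gaps. Call $B=T\cup\{y\}$ a \emph{left extension} of $T$ if
$y$ is one of the first $N_1$ gaps of $T$, and a \emph{right extension} if $y$ is one of the other gaps.

\begin{lemma}
\label{lem:search}
All the left extensions of $T$ have the same pivot, and so do all the right extensions. Moreover, there is
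an index $j$, $1\le j\le b$, which depends only on $T$, such that the following hold for every word $w$
whose support $B$ contains $T$. Here $\eps_i=|(B\setminus T)\cap Z_i(s(B))|$.
\begin{enumerate}
\item[(1)] For $i\le j$ the set $Z_i(s(B))$ depends only on $T$.
\item[(2)] For $i<j$ we have $L_i(\eps_i)=a_{i+1}$.
\item[(3)] $L_j(\eps_j)=r_1$ if $B$ is a left extension, and $L_j(\eps_j)=r_2$ if $B$ is a right extension.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the $N_1$-th gap of $T$ as $N_1-1+p$, and the next gap as $N_1-1+q$. The former is the pivot of every
right extension, and the latter is the pivot of every left extension. Hence $s(B)=p$ for a right extension,
$s(B)=q$ for a left extension, and $0\le p<q\le k<2^b$.

Let $j$ be the first position in which the binary digits of $p$ and $q$ differ, so that $p_j=0$ and
$q_j=1$. For $i\le j$ we have $\theta_i(p)=\theta_i(q)$, which proves (1). Denote this number by $\theta_i$
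and the corresponding set by $Z_i$.

For $i\le j$, the number $|Z_i\setminus B|+\eps_i$ is the number of gaps of $T$ in $Z_i$. It equals $N_1$
exactly when $Z_i$ contains the $N_1$-th gap of $T$ but not the next one, that is, when $p<\theta_i\le q$.
If $i<j$ this fails, because $p$ and $q$ are both smaller than $\theta_i$ when $p_i=q_i=0$, and both at least
$\theta_i$ when $p_i=q_i=1$. If $i=j$ it holds. Now (2) and (3) follow from the definition of $L_i$.
\end{proof}

\noindent
{\bf Proof of Lemma~\ref{lem:sum}:}

The new group size is $g|R_\lambda|^b=g\lambda^{b(\ell+1)}$. Since $\delta\lambda=N$, the number of colors
in (\ref{eq:color}) is $N$ times this size, as required.

Let $w$ and $w'$ have the same color and extend the same word of weight $k-1$, with support $T$. We mark by
a prime the quantities that belong to $w'$, and we show that $w=w'$. Let $j$ be as in
Lemma~\ref{lem:search}. For $i\le j$ the two words use the same set $Z_i$ and have the same key $\gamma_i$.
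Thus, by Lemma~\ref{lem:tag}(1),
$$
a_i-L_i(\eps_i)=a'_i-L'_i(\eps'_i),\qquad 1\le i\le j .
$$
For $i<j$ this reads $a_i-a_{i+1}=a'_i-a'_{i+1}$. The color contains $a_1$, so $a_1=a'_1$, and therefore
$a_j=a'_j$. The equation for $i=j$ now gives $L_j(\eps_j)=L'_j(\eps'_j)$.

Suppose that this common element lies in $I_1$; the case of $I_2$ is symmetric. By
Lemma~\ref{lem:search}(3), $B$ and $B'$ are both left extensions of $T$, and $r_1=r'_1$. In particular they
have the same pivot. The two words agree on the right part, so $c_2=c'_2$, and then $c_1=c'_1$ by
(\ref{eq:color}). The restrictions of $(B,x^0)$ and $(B',x'^{\,0})$ to the left part thus have the same
color. They have weight $s(B)$ and extend a common word of weight $s(B)-1$, so they are equal. Hence $B=B'$
and $x^0=x'^{\,0}$.

It follows that $s$, $r_1$, and $r_2$ are the same for both words. We finish by descending induction on $i$,
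starting from $a_{b+1}=a'_{b+1}=0$. If $a_{i+1}=a'_{i+1}$, then $L_i=L'_i$. Lemma~\ref{lem:tag}(2) gives
$x^i=x'^{\,i}$, and so $a_i=a'_i$. Thus $w=w'$.
\hfill$\Box$

\vspace{0.3cm}

\noindent
{\bf Proof of Theorem~\ref{thm:main}:}

For $M\ge2$ let $\lambda(M)=M/\gcd(\lfloor M/2\rfloor,\lceil M/2\rceil)$. This is $2$ for even $M$, and $M$
for odd $M$. For $M\in\cS(n-t)$ put
$$
g_M\triangleq\prod_{M'\in\cS(n-t),~2\le M'\le M}\lambda(M')^{b(\ell+1)} .
$$
We claim that $(M,g_M)$ is good. For $M=1$ this is Lemma~\ref{lem:inflate}. Let $M\ge2$, and let $M^-$ be
the preceding element of $\cS(n-t)$. By induction and Lemma~\ref{lem:inflate}, the pairs
$(\lfloor M/2\rfloor,g_{M^-})$ and $(\lceil M/2\rceil,g_{M^-})$ are good. The claim follows from
Lemma~\ref{lem:sum}.

Take $g=g_{n-t}$. Then $(n-t,gu)$ is good for every $u\ge1$. Its coloring for $k=t+1$ is an
LH$(n,gu,t+1,t)$ by Lemma~\ref{lem:color}. By Lemma~\ref{lem:halving}, the product which defines $g$ has at
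most $2\nu$ factors, and in each of them $\lambda(M')\le2^\nu$. This gives the bound on $g$. If $n-t=2^\nu$,
then there are $\nu$ factors, each with $\lambda(M')=2$.
\hfill$\Box$

\begin{corollary}
\label{cor:points}
For each fixed $C$ and all $t<n\le t^C$, there is an LH$(n,g,t+1,t)$ on $2^{O(\log^4t)}$ points. If $n-t$ is
a power of $2$, then $2^{O(\log^3t)}$ points suffice.
\end{corollary}

\begin{example}
Let $t=2^{20}-2$ and $n=t+2^{20}$. Then $\nu=b=20$ and $\ell=21$, so $g=2^{8800}$. The large set has fewer
than $2^{8821}$ points, while $e^t>2^{1500000}$.
\end{example}

Regard the colors as the points of one more group, and add to each block its color. This known
step~\cite[Proposition~3]{ETZ25} gives group divisible designs of index one with two group sizes.

\begin{corollary}
For all $n>t\ge1$ and $g$ as in Theorem~\ref{thm:main}, there is a group divisible design of strength $t+1$,
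block size $t+2$, and index one, with $n$ groups of size $g$ and one group of size $(n-t)g$.
\end{corollary}

\section{LH$(n,g,k,t)$, for all $t<k\le n$}
\label{sec:general}

We now remove the restriction on the block size.

\begin{theorem}
\label{thm:general}
For all $1\le t<k\le n$ there exists an LH$(n,g,k,t)$ with
$$
\log g\le8k^2(k-t)^3\lceil\log n\rceil^3 .
$$
\end{theorem}

When several entries are erased, both parts of a word can be damaged, and the checksum $c_1+c_2$ no longer
suffices. We therefore give separate coordinates to each interval which occurs in the recursion and meets the
support. There are only $O(k\log n)$ such intervals. The result will be called the Tree Construction.

Let $Y=[n]$ and $N=n-k+1$. For $M\ge1$ and $j\ge0$ let $W(M,j)=\binom{M+j-1}{j}$, the number of multisets of
size $j$ from an $M$-set. For $M\ge2$ write $M_1=\lfloor M/2\rfloor$ and $M_2=\lceil M/2\rceil$. Then
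$W(M,j)=\sum_{\eps=0}^jW(M_1,\eps)W(M_2,j-\eps)$. Hence, by numbering the triples lexicographically, we
obtain a bijection
$$
\beta_{M,j}:~\bigl\{(\eps,\alpha_1,\alpha_2)~:~0\le\eps\le j,~\alpha_1\in\Z_{W(M_1,\eps)},~
\alpha_2\in\Z_{W(M_2,j-\eps)}\bigr\}\longrightarrow\Z_{W(M,j)} .
$$

\noindent
{\bf The segments:}

Each $k$-subset $B$ of $Y$ determines a tree of intervals, called its \emph{segments}. The \emph{rank} of a
segment $J$ is $|J\setminus B|+1$. The root is $Y$, whose rank is $N$. A segment of rank $1$, which may be
empty, is a leaf. A segment $J$ of rank $M\ge2$ is split at its pivot, the $M_1$-th gap of $B$ in $J$. Its
children are the left part $J_1$ and the right part $J_2$, of ranks $M_1$ and $M_2$. All the ranks lie in
$\cS(N)$.

A segment $J$ is \emph{active} if it meets $B$ and its rank $M$ is at least $2$. Its \emph{address} is then
$(M,i)$, where $i\in[k]$ is the number of elements of $B$ to the left of $J$. Distinct active segments have
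distinct addresses. Indeed, if one is a descendant of the other, then their ranks differ. Otherwise they are
disjoint intervals which both meet $B$, and their numbers $i$ differ.

\vspace{0.3cm}

\noindent
{\bf The coloring:}

A symbol has one coordinate for every quadruple $(M,i,j,s)$ such that
$$
M\in\cS(N),\quad M\ge2,\quad i\in[k],\quad 1\le j\le d,\quad 0\le s\le k .
$$
This coordinate lies in $R_\lambda$ with $\lambda=W(M,j)\ge2$. For a word $(B,x)$ of weight $k$, let
$x^{M,i,j,s}\in R_\lambda^B$ be the vector formed by this coordinate.

For every segment $J$ of $B$, of rank $M$, and every $0\le j\le d$, we define an element
$A(J,j)\in\Z_{W(M,j)}$. Children are treated before their parents. If $J$ is not active, or if $j=0$, put
$A(J,j)=0$. Otherwise let $(M,i)$ be the address of $J$. For $0\le s\le k$ let $Z_s$ consist of the first
$M_1-1+s$ elements of $J$, or of all of $J$ if it has fewer elements. Note that $Z_s=J_1$ for
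$s=|J_1\cap B|$. Put $a_{k+1}=0$, and for $s=k,k-1,\ldots,0$ define $L_s:\{0,\ldots,d\}\to\Z_{W(M,j)}$ by
$$
L_s(\eps)\triangleq
\begin{cases}
a_{s+1}+\beta_{M,j}\bigl(\eps,A(J_1,\eps),A(J_2,j-\eps)\bigr)&\text{if }s=|J_1\cap B|\text{ and }\eps\le j,\\
a_{s+1}&\text{otherwise,}
\end{cases}
$$
and put
$$
(\gamma^{M,i,j,s},a_s)\triangleq\Tag(Z_s,L_s;B,x^{M,i,j,s}).
$$
Finally, put $A(J,j)\triangleq a_0$.

Since the addresses are distinct, no coordinate is used twice. If $(M,i)$ is not the address of an active
segment, let $\gamma^{M,i,j,s}$ be the key of $\Tag(\emptyset,0;B,x^{M,i,j,s})$. The color of $(B,x)$
consists of $A(Y,d)$ and of all the keys $\gamma^{M,i,j,s}$.

\begin{lemma}
\label{lem:support}
If $(B,x)$ and $(B',x')$ have the same color and extend the same word of weight $t$, then $B=B'$.
\end{lemma}
\begin{proof}
Let $T$ be the support of the common word, and mark by a prime the quantities that belong to $(B',x')$. Call
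an interval $J$ \emph{matched} if the following conditions hold.
\begin{itemize}
\item $J$ is a segment of both $B$ and $B'$, with the same rank $M$. Consequently $B\setminus T$ and
$B'\setminus T$ have the same number $j=|J\setminus T|-M+1$ of elements in $J$.
\item If $J$ is not empty, then $B$ and $B'$ have equally many elements to the left of $J$.
\item $A(J,j)=A'(J,j)$.
\end{itemize}
The root $Y$ is matched, with $j=d$. So it suffices to prove, by induction on $M$, that $B\cap J=B'\cap J$
for every matched $J$. If $M=1$, then both sets are $J$. If $j=0$, then both are $T\cap J$.

Let $M\ge2$ and $j\ge1$. Then $J$ is active for both words and has the same address $(M,i)$. The computations
of $A(J,j)$ and $A'(J,j)$ therefore use the same coordinates and the same sets $Z_s$, and they produce the
same keys. Apply Lemma~\ref{lem:tag}(1) for each $s$ and add the $k+1$ equations. The terms $a_s-a_{s+1}$
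telescope, and we obtain
$$
A(J,j)-\beta_{M,j}\bigl(\eps,A(J_1,\eps),A(J_2,j-\eps)\bigr)
=A'(J,j)-\beta_{M,j}\bigl(\eps',A'(J'_1,\eps'),A'(J'_2,j-\eps')\bigr),
$$
where $\eps=|(B\setminus T)\cap J_1|\le j$ and $\eps'=|(B'\setminus T)\cap J'_1|\le j$. Since
$A(J,j)=A'(J,j)$ and $\beta_{M,j}$ is injective, the two triples are equal. In particular $\eps=\eps'$.

The pivot of $B$ in $J$ is preceded in $J$ by $M_1-1$ gaps of $B$ and by $\eps$ elements of $B\setminus T$.
It is therefore the $(M_1+\eps)$-th gap of $T$ in $J$. The same holds for $B'$, so $J_1=J'_1$ and
$J_2=J'_2$. For both words, these two intervals contain $\eps$ and $j-\eps$ elements of the support outside
$T$. When they are not empty, they have $i$ and $i+|T\cap J_1|+\eps$ elements of the support to their left.
Together with the equality of the triples, this shows that $J_1$ and $J_2$ are matched. By induction, $B$ and
$B'$ agree on $J_1$ and on $J_2$. Neither contains the pivot, so they agree on $J$.
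\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:general}:}

Let $g$ be the size of the alphabet. There are $g^d$ possible lists of keys, and $A(Y,d)$ lies in a set of
size $W(N,d)=\binom{n-t}{d}$. So the number of colors is the one required by Lemma~\ref{lem:color}.

Suppose that two words have the same color and extend the same word of weight $t$. By
Lemma~\ref{lem:support} they have the same support, and hence the same segments. Go through the applications
of $\Tag$ in the order in which they were defined. In each of them, $Z$ and $L$ are determined by the support
and by the values produced earlier. By induction these are the same for both words. Lemma~\ref{lem:tag}(2)
then shows that the words agree in the current coordinate, and so the value produced is also the same. Every
coordinate occurs in one application. Thus the words are equal, and the coloring is $t$-proper.

By Lemma~\ref{lem:halving} there are at most $2\ell\cdot k\cdot d\cdot(k+1)\le4k^2d\ell$ coordinates. Each
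modulus satisfies $W(M,j)\le W(N,d)\le n^d$, so $\log|R_\lambda|\le(d\ell+1)d\ell\le2d^2\ell^2$. Hence
$\log g\le8k^2d^3\ell^3$.
\hfill$\Box$

\vspace{0.3cm}

Theorem~\ref{thm:general} and Lemma~\ref{lem:lower}(2) give the following conclusion. For these parameters
$\binom kt$ is exponential in $t$, so the random model of Section~\ref{sec:intro} suggests a doubly
exponential group size.

\begin{corollary}
The least $g$ for which an LH$(3t,g,2t,t)$ exists satisfies
$$
2^{\Omega(t)}\le g\le2^{O(t^5\log^3t)} .
$$
\end{corollary}

\begin{remark}
In both constructions the color of a block can be computed deterministically in time polynomial in $n$,
uniformly in $t$ and $k$. The primes which divide the moduli are at most $n$, so the polynomials $f$ can be
found by the algorithm of Shoup~\cite{Sho90}. The rest is a polynomial number of interpolations. The block of
a given color through a given transverse $t$-set can be found within the same time, by following the proofs
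and using (\ref{eq:read}) wherever Lemma~\ref{lem:tag}(1) is applied.
\end{remark}

\section{Conclusion and Problems for Future Research}
\label{sec:conclusion}

We constructed large sets of H-designs for all $t<k\le n$. For block size $t+1$ the groups have
quasi-polynomial size. Thus designs of index one and high strength, and even their large sets, exist on far
fewer points than the random model suggests. The following problems are not answered here.

\begin{enumerate}
\item Can the group size in Theorem~\ref{thm:main} be polynomial in $n$? By Lemma~\ref{lem:lower}(1), it
cannot be less than linear when $n=t+2$.
\item Can $\log g$ in Theorem~\ref{thm:general} be polynomial in $k-t$ and $\log n$? By
Lemma~\ref{lem:lower}(2), the dependence on $k-t$ cannot be removed.
\item Is there a Steiner system S$(t,t+1,v)$ with $t+1<v\le2^{o(t)}$ for all large $t$? Our method needs a
free symbol in every position of a block, so it does not handle $t$-sets with two points in one group.
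\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ajo96}
{\sc S. Ajoodani-Namini}, \emph{Extending large sets of $t$-designs},
J. Combin. Theory Ser. A, 76 (1996), 139--144.

\bibitem{Bla95a}
{\sc J. L. Blanchard}, \emph{A construction for Steiner 3-designs},
J. Combin. Theory Ser. A, 71 (1995), 60--66.

\bibitem{Bla95b}
{\sc J. L. Blanchard}, \emph{A construction for orthogonal arrays with strength $t\ge3$},
Discrete Math., 137 (1995), 35--44.

\bibitem{Bus52}
{\sc K. A. Bush}, \emph{Orthogonal arrays of index unity},
Ann. Math. Statist., 23 (1952), 426--434.

\bibitem{CFMR96}
{\sc C. Cooper, A. Frieze, M. Molloy, and B. Reed},
\emph{Perfect matchings in random $r$-regular, $s$-uniform hypergraphs},
Combin. Probab. Comput., 5 (1996), 1--14.

\bibitem{Cui26}
{\sc F. Cui, T. Feng, H. Liu, L. Xu, S. Yu, and B. Zhao},
\emph{Deterministic polynomial-time constructions of Steiner systems $S(t,t+1,v)$}, arXiv:2612.48332.

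\bibitem{Etz96}
{\sc T. Etzion}, \emph{On threshold schemes from large sets},
J. Combin. Des., 4 (1996), 323--338.

\bibitem{ETZ25}
{\sc T. Etzion, Y. Tan, and J. Zhou},
\emph{New nonuniform group divisible designs and mixed Steiner systems}, arXiv:2510.24132.

\bibitem{EtZh20}
{\sc T. Etzion and J. Zhou}, \emph{Large sets with multiplicity}, arXiv:2007.09608.

\bibitem{Kee14}
{\sc P. Keevash}, \emph{The existence of designs}, arXiv:1401.3665.

\bibitem{Kee18}
{\sc P. Keevash}, \emph{The existence of designs II}, arXiv:1802.05900.

\bibitem{Lei97}
{\sc J. Lei}, \emph{Completing the spectrum for LGDD$(m^v)$},
J. Combin. Des., 5 (1997), 1--11.

\bibitem{MoRa03}
{\sc H. Moh\'acsy and D. K. Ray-Chaudhuri},
\emph{A construction for group divisible $t$-designs with strength $t\ge2$ and index unity},
J. Statist. Plann. Inference, 109 (2003), 167--177.

\bibitem{Pot11}
{\sc V. N. Potapov}, \emph{On the multidimensional permanent and $q$-ary designs}, arXiv:1101.3629.

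\bibitem{Sho90}
{\sc V. Shoup}, \emph{New algorithms for finding irreducible polynomials over finite fields},
Math. Comp., 54 (1990), 435--447.

\bibitem{Wil74}
{\sc R. M. Wilson}, \emph{Constructions and uses of pairwise balanced designs},
Math. Centre Tracts, 55 (1974), 18--41.

\end{thebibliography}

\end{document}
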